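# Sharp Hölder exponents for maps between elliptical polynomial spirals

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every pair of elliptical polynomial spirals we determine exactly which exponents $\alpha$ admit an $\alpha$-Hölder surjection from the first onto the second, and which admit an $\alpha$-Hölder homeomorphism. All endpoint cases are included. This replaces the upper bounds of Burrell–Falconer–Fraser and of Chrontsios-Garitsis–Vellis by necessary and sufficient conditions. Unlike in the circular case, the thresholds for surjections and homeomorphisms can differ, and the former need not be a piecewise rational function of the parameters.

## 1. Introduction

For $0<p\le q$ let
$$S_{p,q}=\{t^{-p}\cos t+i\,t^{-q}\sin t:\ t>1\}.$$
Throughout, $0<p\le q$, $0<r\le s$ and $0<\alpha\le1$. We ask when there is an $\alpha$-Hölder map of $S_{p,q}$ onto $S_{r,s}$. By an *$\alpha$-Hölder homeomorphism* we mean a homeomorphism that is $\alpha$-Hölder; no regularity is required of its inverse.

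### Previous results

Fraser [4] found the sharp Hölder exponents for homeomorphisms from an interval onto a circular spiral $S_{p,p}$. Burrell, Falconer and Fraser [1, Theorems 2.9 and 2.11] studied maps between elliptical spirals. Using dimension profiles and fractional Brownian motion, they obtained, for $p,r\le1$, the necessary condition
$$\alpha\le\frac{p+q+r+s-pr+qs}{(2+s-r)(p+q)}. \tag{1.1}$$
For $r\le1<p$ they obtained $\alpha\le(1+s)/(2+s-r)$.

Chrontsios-Garitsis and Vellis [3, Section 4] proved, for $p\le1$, the necessary condition
$$\alpha\le r/p. \tag{1.2}$$
They showed that (1.2) is attained for circular spirals with $r\le p\le1$, in agreement with the quasiconformal classification in [2]. They also observed that for elliptical spirals neither of (1.1) and (1.2) implies the other. To our knowledge these are the best known bounds.

### The result

For $p\le1$ put
$$A_0=r+\frac{r(1-p)}{1+q},\qquad A_1=r+\frac{s(1-p)}{1+q},\qquad A_2=r+\frac{r(1-p)}{q},$$
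and
$$\Pi(a)=(1+2q)a^2-\big[2+2q+(1-p+2q)s-pr\big]a+2\big[(1+q)r+(1-p)s\big].$$
If $qs>(1+q)r$, then $\Pi$ has exactly one root $A_3$ in $(0,A_1)$; see Section 3. Define
$$A=\begin{cases}A_1&\text{if }qs\le(1+q)r,\\ \max\{A_2,A_3\}&\text{if }qs>(1+q)r.\end{cases}$$
Then $r\le A_0\le A\le A_1$.

**Theorem 1.1.** *Consider maps from $S_{p,q}$ to $S_{r,s}$, and let $0<\alpha\le1$.*

**(a)** *Suppose $p\le1$ and $s/q<r/p$. An $\alpha$-Hölder surjection exists if and only if*
$$\alpha\le\max\{s/q,\ A\}.$$
*An $\alpha$-Hölder homeomorphism exists if and only if*
$$\alpha\le\max\{s/q,\ A_0\}.$$

**(b)** *Suppose $p\le1$ and $s/q\ge r/p$. Each kind of map exists if and only if $\alpha\le r/p$.*

**(c)** *Suppose $p>1$. Each kind of map exists if and only if $\alpha<r$.*

The main new result is (a), in both directions. Existence in (b) is new beyond the circular case, while necessity in (b) is (1.2). Part (c) is essentially the interval problem of [3, 4], and is included for completeness.

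If $p<1$ and $s/q<r/p$, then $A_1<r/p$. So for $r\le p<1$ the bound (1.2) is sharp exactly when $s/q\ge r/p$.

Here are some examples with source $S_{1/2,\,2}$.

| $(r,s)$ | Better of (1.1), (1.2) | Sharp, homeomorphisms | Sharp, surjections |
|---|---|---|---|
| $(1/2,\,1/2)$ | $0.85$ | $7/12$ | $A_1=7/12$ |
| $(1/2,\,1)$ | $0.92$ | $7/12$ | $A_2=5/8$ |
| $(1/10,\,1/5)$ | $0.2$ | $7/60$ | $A_3=(137-\sqrt{12369})/200\approx0.129$ |
| $(4/5,\,6/5)$ | no restriction | $14/15$ | $A_1=1$ |

In the last row the target is a Lipschitz image of the source, but there is no Lipschitz bijection from the source to the target.

The length estimate in Lemma 4.1 is the kind of argument used in [3, 4]. The new obstructions come from comparing *different* turns of the source along vertical lines. The proof is self-contained and uses neither (1.1) nor (1.2).

### Notation

Write
$$\gamma(t)=x(t)+iy(t)=t^{-p}\cos t+it^{-q}\sin t,\qquad \Gamma(t)=X(t)+iY(t)=t^{-r}\cos t+it^{-s}\sin t,$$
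and put
$$\lambda=r/\alpha,\qquad v(t)=|\sin t|.$$
The curve $\gamma$ is a smooth immersion. The point $\gamma(t)$ lies on the ellipse with semiaxes $t^{-p}$ and $t^{-q}$, and these ellipses are strictly nested. Hence $\gamma$ is a homeomorphism onto its image, and so is $\Gamma$. Continuous maps $f:S_{p,q}\to S_{r,s}$ therefore correspond to continuous maps $\tau:(1,\infty)\to(1,\infty)$ through
$$f\circ\gamma=\Gamma\circ\tau.$$

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the fixed exponents and on the map. When two parameters $t,t'$ are under discussion, we write
$$\Delta F=F(t')-F(t),\qquad d=|\gamma(t')-\gamma(t)|.$$

## 2. Geometry of the spiral

**Lemma 2.1.** *Let $1<t\le t'$.*

**(a)** *If $t,t'\in[N,4N]$, then*
$$|\Delta t|/N\lesssim\big(N^p+\max\{v(t),v(t')\}N^q\big)d, \tag{2.1}$$
$$|\Delta t|/N+|\Delta e^{it}|\lesssim N^qd. \tag{2.2}$$

**(b)** *If $t'\ge4t$, then $d\gtrsim t^{-q}$.*

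**(c)** *If $x(t)=x(t')$ and $\sin t\sin t'>0$, then $|y(t')|\le|y(t)|$ and*
$$d\lesssim t^{-1-q}(t'-t)/v(t').$$

**(d)** *If $t+2\pi\le t'$, there is $t''\in[t,t+2\pi]$ with $x(t'')=x(t')$.*

*Proof.* (a) We have
$$t'^{2p}x(t)^2+t'^{2q}y(t)^2\ge(t'/t)^{2p},\qquad t'^{2p}x(t')^2+t'^{2q}y(t')^2=1.$$
Subtracting gives $|\Delta t|/N\lesssim N^{2p}|\Delta(x^2)|+N^{2q}|\Delta(y^2)|$, which implies (2.1). Then (2.2) follows from $e^{it}=t^px(t)+it^qy(t)$.

(b) The linear map $\operatorname{diag}(t^p,t^q)$ has norm $t^q$. It sends $\gamma(t)$ to the unit circle and $\gamma(t')$ into the closed disc of radius $4^{-p}$.

(c) Put $\xi=x(t)$ and $\phi(z)=z^{-q}\sqrt{1-\xi^2z^{2p}}$. Then $|y|=\phi$ at $t$ and at $t'$. On $[t,t']$ the square root is at least $v(t')$, so $0\le-\phi'(z)\le(p+q)z^{-1-q}/v(t')$.

(d) The interval contains two consecutive multiples of $\pi$. At these, $x$ has opposite signs and modulus at least $|x(t')|$. ∎

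The next lemma reduces our constructions to estimates for comparable parameters.

**Lemma 2.2.** *Let $\tau:[T,\infty)\to(1,\infty)$ be continuous and tend to infinity. Suppose that, uniformly for large $N$,*
$$|\Delta(\Gamma\circ\tau)|\lesssim d^\alpha\qquad(t,t'\in[N,4N]). \tag{2.3}$$
*Then there is an $\alpha$-Hölder surjection $S_{p,q}\to S_{r,s}$. If $\tau$ is strictly increasing, there is an $\alpha$-Hölder homeomorphism.*

*Proof.* Increase $T$ so that $T\ge2\pi$ and (2.3) holds for all $N\ge T$. Let $t\ge T$ and $t'>4t$, and choose $J$ with $2^Jt\le t'<2^{J+1}t$. By Lemma 2.1(d), for $1\le j\le J$ there is $t_j\in[2^jt-2\pi,2^jt]$ with $x(t_j)=x(t')$.

Consecutive terms of $t,t_1,\dots,t_J,t'$ have ratio at most $4$. The first link of the corresponding chain in $S_{p,q}$ has length at most $d+2t^{-q}$. The link starting at $\gamma(t_j)$ is vertical and has length $\lesssim(2^jt)^{-q}$. Summing (2.3) and using Lemma 2.1(b) gives
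$$|\Delta(\Gamma\circ\tau)|\lesssim d^\alpha+t^{-q\alpha}\lesssim d^\alpha.$$

Extend $\tau$ affinely to $[1,T]$, with $\tau(1)=1$. The resulting map is still $\alpha$-Hölder, since $\gamma$ is bi-Lipschitz on $[1,2T]$ and $\gamma([1,T])$ has positive distance from $\gamma([2T,\infty))$. The extended $\tau$ maps $(1,\infty)$ onto itself, and is strictly increasing if the original one was. ∎

## 3. The system of exponents

Call $(\beta,u)$ *admissible* if $\beta>0$, $u\ge0$ and
$$\beta-1=\beta\lambda-p-2u, \tag{I}$$
$$\beta s\ge\alpha(1+q-u), \tag{II}$$
$$\beta r+2u\ge\alpha(q+u). \tag{III}$$

These conditions have the following informal meaning. Suppose $\tau(t)\asymp t^\beta$, so that the $n$th turn of the source must cover about $n^{\beta-1}$ turns of the target.

- Condition (I) says that the part of this turn where $v\lesssim n^{-u}$ is just long enough to do so.
- Condition (II) says that neighbouring turns there are far enough apart to be sent to opposite sides of the target.
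- Condition (III) says that the horizontal extent of the image can shrink quickly enough from one turn to the next.

**Lemma 3.1.** *Let $p\le1$ and $\max\{r,s/q\}<\alpha\le1$. An admissible pair exists if and only if $\alpha\le A$. Every admissible pair satisfies $\beta>1$ and $2u<\min\{1,q-p\}$.*

*Proof.* We have $\lambda<\min\{1,q\}$. Condition (I) reads $2u=1-p-\beta(1-\lambda)$, so $u<1/2$. By (II) and $\alpha>s/q$, we get $\beta>(1+q-u)/q>1$. Hence $2u<\lambda-p<q-p$.

Next, for any $\sigma>0$, condition (I) and the inequality $\beta\sigma\ge\alpha(1+q-u)$ give
$$\alpha-r=\frac{\alpha(1-p-2u)}{\beta}\le\sigma\,\frac{1-p-2u}{1+q-u}\le\sigma\,\frac{1-p}{1+q}. \tag{3.1}$$
Taking $\sigma=s$ shows that $\alpha\le A_1$ is necessary. Assume it from now on; then $2s+r-\alpha>0$.

Use (I) to express $\beta$ as an affine function of $u$. Condition (II) becomes
$$u\le u_*(\alpha):=\frac{(1+q)(A_1-\alpha)}{2s+r-\alpha}.$$
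For $0\le u\le u_*$ we have $\beta/\alpha\ge(1+p+2q)/(2s+r-\alpha)>0$. Since (III) is affine in $u$, an admissible pair exists exactly when (III) holds at $u=0$ or at $u=u_*$.

At $u=0$, condition (III) says $\alpha\le A_2$. If $qs\le(1+q)r$, then $A_1\le A_2$ and we are done.

Suppose $qs>(1+q)r$. At $u=u_*$ we have $\beta/\alpha=(1+q-u_*)/s$, so (III) says $F(\alpha)\ge0$, where
$$F(a):=\frac{(1+q)r}{s}-q+u_*(a)\Big(\frac2a-1-\frac rs\Big)=\frac{\Pi(a)}{a(2s+r-a)}.$$
The last equality is an algebraic identity. Since $u_*(A_1)=0$, it gives $\Pi(A_1)<0$, while $\Pi(0)>0$. Thus $\Pi$ has exactly one root $A_3$ in $(0,A_1)$, and $F(\alpha)\ge0$ if and only if $\alpha\le A_3$. ∎

## 4. Obstructions

In this section $f:S_{p,q}\to S_{r,s}$ is an $\alpha$-Hölder surjection with $\alpha\ge r$, and $\tau$ is the associated function. We do not assume that $\tau$ is monotone. For an interval $I$, let $\ell(I)$ be the length of $\gamma(I)$.

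### 4.1. The growth rate

**Lemma 4.1.** *If $\ell(I)<\infty$, then $\tau$ is bounded on $I$, and*
$$\operatorname{osc}_I\tau\lesssim1+\ell(I)\big(\sup\nolimits_I\tau\big)^\lambda. \tag{4.1}$$
*In particular, $p\le1$.*

*Proof.* If $\tau(I)\supset[\pi j,\pi k]$, there is a monotone sequence $t_j,\dots,t_k$ in $I$ with $\tau(t_l)=\pi l$. Since $|\Gamma(\pi l)-\Gamma(\pi(l-1))|\ge(\pi l)^{-r}$, the Hölder condition gives $|\gamma(t_l)-\gamma(t_{l-1})|\gtrsim l^{-\lambda}$. Hence
$$\sum_{l=j+1}^k l^{-\lambda}\lesssim\ell(I).$$
As $\lambda\le1$, this proves boundedness and (4.1). If $p>1$, the whole source has finite length, so $\tau$ would be bounded. This contradicts surjectivity. ∎

For the rest of the section assume
$$\alpha>r\qquad\text{and}\qquad\alpha>\min\{r/p,\ s/q\}. \tag{4.2}$$
By Lemma 4.1, $\tau$ is bounded on bounded intervals, so it is unbounded at infinity. The continuous extension of $f$ to the origin therefore has $f(0)=0$. It follows that $\tau(t)\to\infty$ and $|f(z)|\lesssim|z|^\alpha$. Also, (4.1) gives
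$$\tau(t')/\tau(t)\to1\quad\text{as }t\to\infty,\text{ uniformly for }|t'-t|\le3\pi. \tag{4.3}$$
Define
$$\beta=\limsup_{t\to\infty}\frac{\log\tau(t)}{\log t},\qquad u_0=\frac{1-p-\beta(1-\lambda)}2.$$

**Lemma 4.2.** *We have $1<\beta<\infty$, $\ s/q<\alpha<r/p$, and $0\le2u_0<\min\{1,q-p\}$.*

*Proof.* Let $M(t)=\sup_{(1,t]}\tau$. For large $t$, (4.1) gives $M(t)\lesssim1+t^{1-p}(\log t)M(t)^\lambda$. Thus $\beta(1-\lambda)\le1-p$, so $\beta<\infty$ and $u_0\ge0$.

When $\cos t=0$, we have $\tau(t)^{-s}\le|f(\gamma(t))|\lesssim t^{-q\alpha}$. When $\tau(t)\in\pi\mathbb Z$, we have $\tau(t)^{-r}=|f(\gamma(t))|\lesssim t^{-p\alpha}$. Both situations occur for arbitrarily large $t$. Hence $\beta\ge\max\{q\alpha/s,\ p\alpha/r\}>1$.

It follows that $0\le2u_0<\lambda-p$, and in particular $\alpha<r/p$. By (4.2) we then have $\alpha>s/q$. So $\lambda<\min\{1,q\}$, which gives the last assertion. ∎

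By definition, $(\beta,u_0)$ satisfies (I). We shall show that it also satisfies (II) and (III).

Both proofs use auxiliary numbers $u>u_0$, $B>\beta$ and $\kappa$ with
$$2u<\min\{1,q-p\},\qquad\max\{0,\ B\lambda-p-2u\}<\kappa<\beta-1. \tag{4.4}$$
Such triples exist arbitrarily close to $(u_0,\beta,\beta-1)$: choose $u$ first, then $B$, then $\kappa$. We have $\tau(t)\lesssim t^B$ and $B\lambda-q<\kappa$. In each proof we derive
$$\tau(t)\lesssim t^{1+\kappa}, \tag{4.5}$$
which contradicts the definition of $\beta$.

### 4.2. Half-turns and their cores

Let $I_n=[\pi n,\pi(n+1)]$, with $n$ large. We have
$$x'(t)=-t^{-p}\sqrt{1+p^2/t^2}\,\sin\big(t+\arctan(p/t)\big). \tag{4.6}$$
So on $I_n$ the function $x$ moves monotonically from its initial value to slightly beyond its final value, and then returns to the final value. Consequently, for $|\xi|<(\pi(n+1))^{-p}$ there is a unique $t_n(\xi)\in I_n$ with $x(t_n(\xi))=\xi$. The function $t_n$ is continuous and monotone, in a direction that depends only on the parity of $n$.

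Put
$$\xi_n=(\pi(n+1))^{-p}(1-n^{-2u}),$$
and call $t_n([-\xi_n,\xi_n])$ the *core* of $I_n$. Its complement in $I_n$ consists of two *end intervals*.

On an end interval $|\cos t|\ge1-2n^{-2u}$, so $v\lesssim n^{-u}$. The interval therefore has length $\lesssim n^{-u}$, and on it $|\gamma'|\lesssim n^{-p-u}+n^{-q}\lesssim n^{-p-u}$. By (4.1),
$$\operatorname{osc}\tau\lesssim1+n^{B\lambda-p-2u}\lesssim n^\kappa\quad\text{on each end interval of }I_n. \tag{4.7}$$

### 4.3. Nearby turns wind together

**Proposition 4.3.** *We have $\beta s\ge\alpha(1+q-u_0)$. If $f$ is injective, then $\beta r\ge\alpha(1+q-u_0)$.*

*Proof.* Let $\sigma=s$ for the first assertion and $\sigma=r$ for the second. In the second case $\tau$ is increasing. Suppose the assertion fails. Choose the numbers in (4.4) so that also
$$B\sigma<\alpha(1+q-u).$$
Fix a large $n$. We consider only indices $j\le n$ with $j\equiv n\pmod2$, and put $\tau_j(\xi)=\tau(t_j(\xi))$ for $|\xi|\le\xi_n$. All estimates below are uniform in $n$ and $\xi$.

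*Step 1: neighbouring half-turns have close images.* We have
$$v(t_j(\xi))^2\ge1-|\cos t_j(\xi)|\ge1-(1-n^{-2u})\Big(\frac{j+1}{n+1}\Big)^p\gtrsim j^{-2u}.$$
For the last inequality, treat $j\ge n/2$ and $j<n/2$ separately. Lemma 2.1(c) and the Hölder condition now give
$$|\Gamma(\tau_j)-\Gamma(\tau_{j-2})|\lesssim j^{-\alpha(1+q-u)}=o(\tau_j^{-\sigma})\qquad(j\to\infty).$$
Together with (4.3), this yields
$$\cos\tau_j-\cos\tau_{j-2}=o(1). \tag{4.8}$$
If $\sigma=s$, it also yields $\sin\tau_j-\sin\tau_{j-2}=o(1)$.

*Step 2: their phases agree.* Put $D_j=|\tau_j(\xi_n)-\tau_j(-\xi_n)|$. We claim that there is $j_0$, independent of $n$, such that if $j\ge j_0$ and $D_j\ge1$, then
$$\operatorname{dist}\big(\tau_j(\xi)-\tau_{j-2}(\xi),\,2\pi\mathbb Z\big)<1\quad\text{for all }|\xi|\le\xi_n. \tag{4.9}$$
If $\sigma=s$, this is immediate from Step 1.

In the injective case put $U=\tau_j+\tau_{j-2}$ and $V=\tau_j-\tau_{j-2}$. The functions $\tau_j$ and $\tau_{j-2}$ are monotone in the same direction. Hence $|V(\xi)-V(\xi')|\le|U(\xi)-U(\xi')|$, and the range of $U$ is an interval of length at least $1$.

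Suppose (4.9) fails at $\xi$. The range of $U$ contains an interval of length $1/2$ with endpoint $U(\xi)$. So there is $\xi'$ with
$$|U(\xi')-U(\xi)|\le\tfrac12,\qquad\operatorname{dist}(U(\xi'),2\pi\mathbb Z)\ge\tfrac14.$$
Then $\operatorname{dist}(V(\xi'),2\pi\mathbb Z)\ge1/2$, and at $\xi'$ we get
$$|\cos\tau_j-\cos\tau_{j-2}|=2|\sin(U/2)\sin(V/2)|\ge2\sin(1/8)\sin(1/4).$$
For large $j$ this contradicts (4.8), proving the claim.

*Step 3: comparison with an outer half-turn.* Let $k\le n$ be the largest index of the same parity as $n$ such that $k<j_0$ or $D_k<1$. Then $D_k\lesssim1$. By (4.9) and continuity in $\xi$, there are integers $l_j$, independent of $\xi$, such that the functions $\tilde\tau_j=\tau_j-2\pi l_j$ satisfy
$$|\tilde\tau_j-\tilde\tau_{j-2}|<1\qquad(k<j\le n).$$

Fix $\xi$, and indices $k\le a\le b\le n$ with $b\le3a$. By Lemma 2.1(c), the points $\gamma(t_j(\xi))$, $a\le j\le b$, lie in order on a vertical segment of length $\lesssim a^{-q}$.

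Consider a run of consecutive such indices over which $\tilde\tau_j(\xi)$ changes by at least $2\pi$. The steps are smaller than $1$, so $\cos\tau_j(\xi)$ takes a value above $1/2$ and a value below $-1/2$ during the run. The two corresponding image points are $\gtrsim a^{-Br}$ apart. The run therefore occupies a vertical segment of length $\gtrsim a^{-B\lambda}$.

Split the indices successively into runs with change between $2\pi$ and $2\pi+1$, and a last run with smaller change. These runs occupy non-overlapping segments, so
$$|\tilde\tau_b(\xi)-\tilde\tau_a(\xi)|\lesssim1+a^{B\lambda-q}\lesssim a^\kappa.$$
Summing over $a=k,3k,9k,\dots$ gives $|\tilde\tau_n(\xi)-\tilde\tau_k(\xi)|\lesssim n^\kappa$. Taking $\xi=\pm\xi_n$, we obtain $D_n\lesssim n^\kappa$.

Together with (4.7), this gives $|\tau(\pi(n+1))-\tau(\pi n)|\lesssim n^\kappa$ for all large $n$. Summing over $n$ and using (4.3) yields (4.5), a contradiction. ∎

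### 4.4. The horizontal extent cannot shrink too quickly

**Proposition 4.4.** *We have $\beta r+2u_0\ge\alpha(q+u_0)$.*

*Proof.* Suppose not. Choose the numbers in (4.4) so that also
$$B-1+Br+2u-\alpha(q+u)<\kappa. \tag{4.10}$$
Since $\kappa<B-1$, this implies $Br<\alpha q$.

Define the nondecreasing function $h(t)=\min_{t'\ge t}\tau(t')$. If $a<b$ and $h(a)<h(b)$, the minimum defining $h(a)$ is attained in $[a,b]$. Hence, for all $a<b$,
$$h(b)-h(a)\le\operatorname{osc}_{[a,b]}\tau. \tag{4.11}$$

*Step 1: $\tau\lesssim h$.* Given a large $t$, choose $t'\ge t$ with $\tau(t')\in\pi\mathbb Z\cap[h(t),h(t)+\pi]$. By Lemma 2.1(d), there is $t''\in[t-2\pi,t]$ with $x(t'')=x(t')$. Then $|\gamma(t')-\gamma(t'')|\lesssim t^{-q}$. Comparing the real parts of the images gives
$$\tau(t')^{-r}\le\tau(t'')^{-r}+O(t^{-q\alpha})\lesssim\tau(t)^{-r}.$$
Here we used (4.3) and $t^{-q\alpha}\le t^{-Br}\lesssim\tau(t)^{-r}$. Thus $\tau(t)\lesssim\tau(t')\lesssim h(t)$.

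*Step 2: for each large $n$ there is an integer $n'\in(n,2n]$ with*
$$h(\pi n')-h(\pi n)\lesssim(n'-n)n^\kappa. \tag{4.12}$$
Let $[a,b]$ be the core of $I_n$. If $h(b)-h(a)\le\pi$, take $n'=n+1$ and use (4.7) and (4.11).

Otherwise, $\tau$ takes the value $h(a)$ in $[a,b]$, and $\tau(b)>h(a)+\pi$. So there is $t\in[a,b]$ with
$$\tau(t)\in\pi\mathbb Z\cap[h(a),h(a)+\pi].$$
By (4.7) and (4.11), $\tau(t)\le h(\pi n)+O(n^\kappa)$. Put
$$J=2\lfloor n^{1-2u}/4\rfloor\asymp n^{1-2u},\qquad n'=n+J.$$
Since $p\le1$,
$$\xi_n(\pi(n'+1))^p\le(1-n^{-2u})(1+\tfrac12n^{-2u})\le1-\tfrac12n^{-2u}.$$
Hence $t'=t_{n'}(x(t))$ is defined, and $v(t')\gtrsim n^{-u}$. As $J$ is even, Lemma 2.1(c) gives
$$|\gamma(t)-\gamma(t')|\lesssim n^{-1-q}Jn^u\lesssim n^{-q-u}.$$
Comparing real parts again, we find
$$\tau(t)^{-r}-h(\pi n')^{-r}\le\tau(t)^{-r}-\tau(t')^{-r}\lesssim n^{-\alpha(q+u)}.$$
Now $h(\pi n')\lesssim n^B$. The mean value theorem and (4.10) therefore give
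$$h(\pi n')-\tau(t)\lesssim n^{B(1+r)-\alpha(q+u)}\lesssim Jn^\kappa.$$
This proves (4.12).

Iterating (4.12) gives $h(\pi n_j)\lesssim n_j^{1+\kappa}$ along a sequence with $n_j<n_{j+1}\le2n_j$. By monotonicity, $h(t)\lesssim t^{1+\kappa}$. Step 1 now yields (4.5), a contradiction. ∎

## 5. Constructions

We give three constructions, and in each we verify (2.3). Throughout, $N$ is large and $N\le t\le t'\le4N$. We write $f_1=X\circ\tau$ and $f_2=Y\circ\tau$.

For $\mu\ge\alpha$ we use the periodic function
$$w_\mu(t)=\operatorname{sgn}(\sin t)\sqrt{1-|\cos t|^{2\mu}}.$$
It is smooth away from the zeros of $\cos t$, and $\min\{1,2\mu\}$-Hölder near them. By (2.2),
$$|w_\mu|\asymp v,\qquad|\Delta w_\mu|\lesssim|\Delta e^{it}|^\alpha\lesssim(N^qd)^\alpha. \tag{5.1}$$

### 5.1. Mapping turns to turns

**Proposition 5.1.** *If $\alpha\le\min\{r/p,s/q\}$, there is an $\alpha$-Hölder homeomorphism.*

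*Proof.* We arrange that $f_1$ depends only on $x$. Put $\mu=r/p\ge\alpha$.

By (4.6), the large critical points of $x$ are $c_n=\pi n+O(1/n)$, and
$$x(c_n)=(-1)^n(\pi n)^{-p}(1+O(n^{-2})).$$
On $[c_n,c_{n+1}]$ we have
$$|x'(t)|\asymp n^{-p}\operatorname{dist}(t,\{c_n,c_{n+1}\}). \tag{5.2}$$
The same statements hold for $X$ and its critical points $C_n$, with $r$ in place of $p$.

Define a continuous function $K$ near $0$ as follows. Set $K(0)=1$ and
$$K(x(c_n))=|X(C_n)|/|x(c_n)|^\mu=1+O(n^{-2}),$$
and interpolate affinely between $x(c_n)$ and $x(c_{n+2})$. These two points are $\asymp n^{-1-p}$ apart, so $\xi K'(\xi)=O(1/n)$ between them. Hence
$$G(\xi)=K(\xi)\operatorname{sgn}(\xi)|\xi|^\mu$$
satisfies $G'(\xi)\asymp|\xi|^{\mu-1}$ near $0$, outside a countable set. So $G$ is strictly increasing and $\alpha$-Hölder near $0$, and $G(x(c_n))=X(C_n)$.

For large $n$, define an increasing homeomorphism $\tau:[c_n,c_{n+1}]\to[C_n,C_{n+1}]$ by
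$$X(\tau(t))=G(x(t)).$$
These maps fit together, $\tau(t)=t+O(1)$, and $|\Delta f_1|\lesssim d^\alpha$. It remains to estimate $f_2$.

Let $t\in[c_n,c_{n+1}]$ and $j\in\{n,n+1\}$. Integrating the derivative estimates for $X$, $G$ and $x$ gives
$$n^{-r}|\tau(t)-C_j|^2\asymp|G(x(t))-G(x(c_j))|\asymp n^{p-r}|x(t)-x(c_j)|\asymp n^{-r}|t-c_j|^2.$$
Thus
$$|\tau(t)-C_j|\asymp|t-c_j|. \tag{5.3}$$
By (5.2) and the chain rule, $\tau'(t)\asymp|\cos t|^{\mu-1}$ outside a countable set. Integrating, we get
$$|\Delta\tau|\lesssim|\Delta t|^\alpha\qquad\text{if }|\Delta t|\le1. \tag{5.4}$$

We claim also that
$$\sin\tau(t)=w_\mu(t)+O(1/t). \tag{5.5}$$
By (5.3), $|\sin\tau|+|\tau-t|\lesssim v+1/t$, and there is a constant $C\ge1$ such that $\sin\tau$ and $\sin t$ have the same sign whenever $v>C/t$. If $v\le C/t$, both $\sin\tau$ and $w_\mu$ are $O(1/t)$. If $v>C/t$, the identity
$$|\cos\tau|=(\tau/t)^rK(x(t))|\cos t|^\mu$$
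and the estimate $K(x(t))=1+O(t^{-2})$ give $|\sin^2\tau-w_\mu^2|\lesssim v/t$. Dividing by $|\sin\tau+w_\mu|\gtrsim v$ proves (5.5).

If $|\Delta t|\le1$, then $|\Delta t|\lesssim|\Delta e^{it}|\lesssim N^qd$, and we use (5.4). If $|\Delta t|>1$, then
$$1/N+|\Delta\tau|/N\lesssim|\Delta t|/N\lesssim\min\{1,N^qd\},$$
and we use (5.1) and (5.5). In both cases
$$|\Delta\sin\tau|+|\Delta\tau|/N\lesssim(N^qd)^\alpha.$$
Therefore $|\Delta f_2|\lesssim N^{q\alpha-s}d^\alpha\le d^\alpha$, and Lemma 2.2 applies. ∎

### 5.2. Rapid monotone winding

**Proposition 5.2.** *Suppose some $\beta\ge1$ satisfies $\beta\lambda\ge\max\{1+q,\ \beta-1+p\}$. Then there is an $\alpha$-Hölder homeomorphism.*

*Proof.* Define $\tau$ by $\tau(1)=1$ and
$$\tau'(t)=1+t^{\beta-1}\max\{0,\ v(t)-\tfrac12\}.$$
Then $\tau(t)\asymp t^\beta$. We claim that $\min\{1,|\Delta\tau|\}\lesssim N^{\beta\lambda}d$.

By (2.2), $|\Delta t|\lesssim N^{1+q}d\le N^{\beta\lambda}d$. This proves the claim if $|\Delta t|\ge1/10$, or if $v\le1/2$ throughout $[t,t']$. In the remaining case $v\ge2/5$ throughout $[t,t']$. Then $d\ge|\Delta x|\gtrsim N^{-p}|\Delta t|$, so $|\Delta\tau|\lesssim N^{\beta-1+p}d\le N^{\beta\lambda}d$.

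It follows that
$$|\Delta(\Gamma\circ\tau)|\lesssim N^{-\beta r}\min\{1,|\Delta\tau|\}\lesssim N^{-\beta r}(N^{\beta\lambda}d)^\alpha=d^\alpha.$$
Apply Lemma 2.2. ∎

### 5.3. Winding with folds

In the last construction the image winds only over one short window in each turn of the source. Elsewhere it moves back and forth along the upper half of a single turn of the target.

**Proposition 5.3.** *Suppose $(\beta,u)$ is admissible, $\beta>1$ and $2u<\min\{1,q-p\}$. Then there is an $\alpha$-Hölder surjection.*

*Proof.* **The oscillating function.** Put
$$\mu=\beta r/p,\qquad\nu=\beta\lambda/p-1.$$
By (I), $p\nu=\beta-1+2u>0$. Also $\mu=\alpha(1+\nu)>\alpha$. For a constant $L$ chosen below, set
$$g(\xi)=|\xi|^\mu\exp(iL|\xi|^{-\nu}),\qquad g(0)=0,\qquad\omega(t)=L|x(t)|^{-\nu}.$$

The even function $g$ is $\alpha$-Hölder on $[-1,1]$. To see this, let $0\le a<b\le1$. If $b-a\ge b^{1+\nu}/2$, then $|g(b)-g(a)|\le2b^\mu\lesssim(b-a)^\alpha$. Otherwise $a\ge b/2$, and
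$$|g(b)-g(a)|\lesssim b^\mu\,\frac{b-a}{b^{1+\nu}}\le(b-a)^\alpha.$$

**Definition of $\tau$.** Let $m_n$ be the largest multiple of $2\pi$ not exceeding $(2\pi n)^\beta$, and let $m(t)=m_n$ on $[2\pi n,2\pi(n+1))$. Then $m\le t^\beta$ and $m=t^\beta(1+O(1/t))$. Define the following functions of $t$:
$$\theta=t^{-u}/10,\qquad\chi=\min\{1,\max\{0,\ v/\theta-1\}\},$$
$$P=m^r|x|^\mu=(m/t^\beta)^r|\cos t|^\mu,\qquad R=1-\chi^2(1-P),$$
$$\psi=\arccos(R\cos\omega)\in[0,\pi].$$

Both $P$ and $R$ take values in $[0,1]$. We have $R=1$ where $v\le\theta$, and $R=P$ where $v\ge2\theta$. The jumps of $m$ occur where $\chi=0$, so $R$ is continuous. At zeros of $x$ we have $R=0$, and we interpret $Re^{i\omega}$ as $0$. Thus $\psi$ is continuous. Since $\sin\psi$ is the Euclidean norm of $(\sqrt{1-R^2},\,R\sin\omega)$, we have
$$|\Delta\psi|\lesssim|\Delta e^{i\psi}|\lesssim|\Delta(Re^{i\omega})|+|\Delta\sqrt{1-R^2}|. \tag{5.6}$$

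Let $\theta_n=\theta(2\pi n+1)$ and $W_n=[2\pi n+\theta_n/2,\ 2\pi n+\theta_n]$. On $W_n$ we have $R=1$, $x\asymp n^{-p}$ and $-x'\asymp n^{-p-u}$. So $\omega$ increases across $W_n$ by
$$\gtrsim Ln^{p\nu-2u}=Ln^{\beta-1},$$
with a constant independent of $L$. Also $0<m_n-m_{n-1}\lesssim n^{\beta-1}$ for large $n$. We can therefore fix $L$ so that, for all large $n$, there is $[a_n,b_n]\subset W_n$ with
$$\omega(a_n)\in2\pi\mathbb Z,\qquad\omega(b_n)-\omega(a_n)=m_n-m_{n-1}.$$
Define
$$\tau(t)=\begin{cases}m_{n-1}+\omega(t)-\omega(a_n),&a_n\le t\le b_n,\\ m_n+\psi(t),&b_n\le t\le a_{n+1}.\end{cases}$$
Since $\psi(a_n)=\psi(b_n)=0$, this function is continuous. It satisfies
$$\tau=t^\beta(1+O(1/t)),\qquad f_1=\tau^{-r}R\cos\omega. \tag{5.7}$$

**The Hölder estimate.** Put
$$\eta=N^{-u},\qquad\delta=N^{u-1-q},\qquad E=N^{\beta r}d^\alpha+(d/\delta)^\alpha.$$
By (II), (III) and $2u<1$,
$$N^{-\beta s}\le\delta^\alpha,\qquad N^{-\beta r-1}\le N^{2u-1-\alpha(q+u)}\le\delta^\alpha. \tag{5.8}$$
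Since $r\le s$, it follows that
$$(N^{-\beta s}+N^{-\beta r-1})E\lesssim d^\alpha. \tag{5.9}$$
Let $c\in(0,1)$ be a small constant, to be fixed in Case 3.

*Case 1: $d\ge c\delta$.* By (5.8), $|\Delta f_2|\lesssim N^{-\beta s}\lesssim d^\alpha$. By (5.7),
$$f_1=(1+H)\operatorname{Re}g(x)+O(N^{-\beta r-1}),$$
where
$$H=(1-\chi^2)\big((1-v^2)^{-\mu/2}-1\big)$$
for $v\le2\theta$, and $H=0$ for $v\ge2\theta$.

Regard $H$ as a function of $(v,\theta)\in[0,1]\times[\theta(4N),\theta(N)]$. It is $O(\eta^2)$ and has Lipschitz constant $O(\eta)$. By (2.2), $|\Delta v|+|\Delta\theta|\lesssim N^qd$. Using (III), we obtain
$$|\Delta H|\lesssim\eta^2\min\{1,N^qd/\eta\}\le N^{\alpha(q+u)-2u}d^\alpha\le N^{\beta r}d^\alpha.$$
Since $g$ is $\alpha$-Hölder and $|g(x)|\lesssim N^{-\beta r}$, this and (5.8) give $|\Delta f_1|\lesssim d^\alpha$.

From now on let $d<c\delta$. Since $2u<1$, we have
$$N^qd\le N^qd/\eta\le d/\delta\le(d/\delta)^\alpha\le E, \tag{5.10}$$
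and (2.2) gives
$$|\Delta t|/N+|\Delta e^{it}|\lesssim N^{u-1}=o(\eta). \tag{5.11}$$
So for large $N$, either $v\ge2\theta$ at both $t$ and $t'$, or $v\le3\theta$ at both.

*Case 2: $d<c\delta$, and $v\ge2\theta$ at both points.* At both points $\tau=m+\psi$ and $Re^{i\omega}=m^rg(x)$.

If $m(t)\ne m(t')$, then $|\Delta t|\ge1$. Otherwise $t$ and $t'$ would lie on opposite sides of a nearby multiple of $2\pi$, giving $|\Delta e^{it}|\gtrsim\eta$, contrary to (5.11). Hence in all cases
$$|\Delta\log m|\lesssim|\Delta t|/N\lesssim N^qd\le E.$$
The Hölder continuity of $g$ now gives $|\Delta(Re^{i\omega})|\lesssim E$.

Put $\rho=(m/t^\beta)^{2r}\in(0,1]$ and $w=|w_\mu|$. Then $|\Delta\rho|\lesssim N^qd$, and at both points $w\gtrsim\eta$ and
$$\sqrt{1-R^2}=\sqrt{1-\rho+\rho w^2}.$$
The partial derivatives of the right side in $w$ and $\rho$ have modulus at most $1$ and $1/(2w)$ respectively. By (5.1) and (5.10),
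$$|\Delta\sqrt{1-R^2}|\lesssim(N^qd)^\alpha+N^qd/\eta\lesssim E.$$
Thus $|\Delta\psi|\lesssim E$ by (5.6). Finally, at both points
$$f_1=(1+\psi/m)^{-r}\operatorname{Re}g(x),\qquad f_2=(m+\psi)^{-s}\sin\psi.$$
Therefore
$$|\Delta f_1|\lesssim d^\alpha+N^{-\beta r-\beta}E,\qquad|\Delta f_2|\lesssim N^{-\beta s}E.$$
Both are $\lesssim d^\alpha$ by (5.9), since $\beta>1$.

*Case 3: $d<c\delta$, and $v\le3\theta$ at both points.* Since $u\le q-p$, estimate (2.1) gives $|\Delta t|\lesssim d/\delta<c$. Fix $c$ so small that this forces $|\Delta t|\le1$. Then
$$|\Delta t|\lesssim|\Delta e^{it}|\lesssim N^qd=o(\eta),$$
so $v\le4\theta$ throughout $[t,t']$.

On the part of $[t,t']$ where $\chi>0$, the function $m$ is locally constant. Using $1/N\le\eta^2$, we have there, almost everywhere,
$$1-P\asymp\eta^2,\qquad|P'|\lesssim\eta,\qquad|\chi'|\lesssim1/\eta.$$
So on $[t,t']$ the function $\sqrt{1-R}=\chi\sqrt{1-P}$ is $O(\eta)$ and has Lipschitz constant $O(1)$. Hence $R$ has Lipschitz constant $O(\eta)$ there, and $\sqrt{1-R^2}$ has Lipschitz constant $O(1)$. We claim that
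$$|\Delta\tau|\lesssim|\Delta\omega|+|\Delta t|. \tag{5.12}$$
If $[t,t']$ meets no interval $[a_n,b_n]$, this follows from (5.6). If it meets one, it lies in $[2\pi n,2\pi n+1]$, where $\omega$ is monotone. We then split $[t,t']$ at $a_n$ and $b_n$ and add the estimates for the at most three pieces. This proves (5.12).

Since $|x|\asymp N^{-p}$ at both points, $|\Delta\omega|\lesssim N^{p(1+\nu)}d=N^{\beta\lambda}d$. Thus
$$\min\{1,|\Delta\omega|\}\lesssim N^{\beta r}d^\alpha.$$
By (5.9), (5.10) and (5.12),
$$|\Delta f_2|\lesssim N^{-\beta s}\min\{1,|\Delta\tau|\}\lesssim N^{-\beta s}E\lesssim d^\alpha.$$
For $f_1$ we use (5.7), (5.12), the inequality $N^{-\beta}\le\eta$, and (5.8):
$$\begin{aligned}|\Delta f_1|&\lesssim N^{-\beta r}\big(\min\{1,N^{-\beta}|\Delta\tau|\}+|\Delta R|+\min\{1,|\Delta\omega|\}\big)\\&\lesssim d^\alpha+N^{-\beta r}\eta N^qd\\&=d^\alpha+N^{-\beta r-1}\,d/\delta\ \lesssim\ d^\alpha.\end{aligned}$$

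This verifies (2.3) in every case, and Lemma 2.2 completes the proof. ∎

## 6. Proof of Theorem 1.1

**(c)** Lemma 4.1 rules out $\alpha\ge r$. If $\alpha<r$, then $\lambda>1$, and Proposition 5.2 applies with $\beta$ large.

**(b)** Proposition 5.1 gives a homeomorphism for $\alpha\le r/p$. If a surjection existed with $\alpha>r/p$, then (4.2) would hold, and Lemma 4.2 would give the contradiction $\alpha<r/p$.

**(a), existence.** If $\alpha\le s/q$, Proposition 5.1 gives a homeomorphism. If $\alpha\le A_0=r(2+q-p)/(1+q)$, take $\beta=2+q-p$. Then $\beta\lambda\ge1+q=\beta-1+p$, so Proposition 5.2 gives a homeomorphism. If $\max\{s/q,A_0\}<\alpha\le A$, then Lemma 3.1 and Proposition 5.3 give a surjection.

**(a), necessity.** Let $f$ be an $\alpha$-Hölder surjection. Since $r\le A_0\le A$, we may assume $\alpha>\max\{r,s/q\}$. Then (4.2) holds. By Lemma 4.2 and Propositions 4.3 and 4.4, the pair $(\beta,u_0)$ is admissible. Lemma 3.1 gives $\alpha\le A$. If $f$ is also injective, the second assertion of Proposition 4.3 and inequality (3.1) with $\sigma=r$ give $\alpha\le A_0$. ∎
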